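\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Qinv}{\mathsf{Q}^{-1}}

\begin{document}

\title{A Volume Argument for the Dispersions of the Gel'fand-Pinsker Channel and Dirty Paper Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives short proofs of Scarlett's two second-order coding theorems for channels whose state is available non-causally to the encoder. Both achievability results are derived from one random-coding bound, whose proof uses only the union bound and the mean of a geometric random variable. For finite alphabets, the bound is applied to the regions under the graphs of two probability mass functions. For dirty paper coding, it is applied to two Euclidean balls. Neither the method of types nor the Poisson matching lemma is used, and the only non-elementary tool is the Berry-Esseen theorem for i.i.d.\ sums. In the Gaussian case, the proof also removes the assumption on the power of the state, while keeping the almost-sure input constraint and using no common randomness.
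\end{abstract}

\begin{IEEEkeywords}
Gel'fand-Pinsker channel, dirty paper coding, channel dispersion, one-shot achievability, rejection sampling
\end{IEEEkeywords}

\section{Introduction}

Let $M^{*}(n,\epsilon)$ be the largest number of messages that can be sent in $n$ channel uses with average error probability at most $\epsilon$. By the work of Strassen \cite{Strassen}, Hayashi \cite{Hayashi} and Polyanskiy \emph{et al.} \cite{PPV}, the standard memoryless channels obey
\begin{equation}
\log M^{*}(n,\epsilon)=nC-\sqrt{nV}\,\Qinv(\epsilon)+o(\sqrt{n}),
\end{equation}
with capacity $C$ and dispersion $V$. Scarlett \cite{Scarlett} extended this theory to channels with a state that the encoder sees in advance. He proved a lower bound of this form for the finite-alphabet model of Gel'fand and Pinsker \cite{GP}. He also proved that Costa's dirty paper channel \cite{Costa} has the same dispersion as the additive white Gaussian noise (AWGN) channel. In this paper, we obtain both results by comparing the volumes of two sets, one known to the encoder and one known to the decoder.

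\subsection{Channel Model and Capacity}

A message $m$ is drawn uniformly from $\{1,\dots,M\}$, independently of a state sequence $\bs{S}\sim P_{\bs{S}}$. A code consists of a deterministic encoder $(m,\bs{s})\mapsto\bs{x}^{(m)}(\bs{s})$ and a deterministic decoder that sees only the output of the channel $W^{n}(\bs{y}|\bs{x},\bs{s})=\prod_{i=1}^{n}W(y_{i}|x_{i},s_{i})$. Its error probability $p_{e}$ is averaged over the message, the state and the channel.

In the \emph{discrete case}, all alphabets are finite, the states are i.i.d.\ with law $\pi$, and every input sequence is admissible. A finite set $\mathcal{U}$, a conditional law $Q_{U|S}$ and a map $\phi:\mathcal{U}\times\mathcal{S}\to\mathcal{X}$ determine
\begin{equation}
P_{SUY}(s,u,y)=\pi(s)Q_{U|S}(u|s)W(y|\phi(u,s),s),\label{eq:joint}
\end{equation}
and the capacity is \cite{GP}
\begin{equation}
C=\max_{\mathcal{U},Q_{U|S},\phi}I(U;Y)-I(U;S).\label{eq:cap}
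\end{equation}
We write $i(u,s)=\log\frac{Q_{U|S}(u|s)}{P_{U}(u)}$ and $i(u,y)=\log\frac{P_{U|Y}(u|y)}{P_{U}(u)}$ for the information densities under \eqref{eq:joint}.

In the \emph{Gaussian case}, $\bs{Y}=\bs{X}+\bs{S}+\bs{Z}$, where the noise $\bs{Z}\sim N(\bs{0},\bs{I}_{n})$ is independent of $(\bs{X},\bs{S})$, and $P_{\bs{S}}$ is any distribution on $\mathbb{R}^{n}$. An input is admissible if $\|\bs{x}\|^{2}\le nP$. We require $\bs{x}^{(m)}(\bs{s})$ to be admissible for every $m$ and every $\bs{s}$.

\subsection{Previous Work}

Second-order achievable rates for the discrete case were found by Watanabe \emph{et al.} \cite{WKT} and Yassaee \emph{et al.} \cite{YAG}, and were improved in \cite{Scarlett}. The simplest earlier proof of the improved rate that we know is due to Li and Anantharam \cite[Sec.~IV]{LA}, who deduce it from their Poisson matching lemma. See \cite{LiuLi1,LiuLi2} for later developments of that method.

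For the Gaussian case as defined above, the only earlier proof that we know is that of \cite{Scarlett}, which is also the one outlined in \cite[Sec.~5.3]{Tan}. Jiang and Liu \cite{JiangLiu} obtained the same dispersion using lattices. As explained in \cite{Scarlett}, their scheme uses a dither shared by the two terminals, and meets the power constraint only on average over the dither.

Our ingredients have the following origins.
\begin{itemize}
\item Giving each message many candidate codewords is the idea of \cite{GP}.
\item Taking the first random point under the graph of a distribution is rejection sampling. Holenstein \cite{Holenstein} and Braverman and Rao \cite{BR} use it to coordinate two parties who hold different distributions. Our discrete construction is a channel-coding counterpart of the protocol in \cite{BR}.
\item Scaling by Costa's coefficient and reducing modulo a lattice to cancel an arbitrary state comes from Erez \emph{et al.} \cite{ESZ}.
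\item Tse and Viswanath \cite[Sec.~10.3]{TV} explain Costa's capacity formula by uniformly scattered codewords and a ratio of ball volumes. Our Gaussian construction is a non-asymptotic version of that picture. Volume comparisons also underlie the dispersion of infinite constellations \cite{IZF}.
\end{itemize}

\subsection{Contributions}

We isolate an elementary bound (Lemma \ref{lem:code}), and show that each of Scarlett's achievability results follows from it in a few lines. The reason for the simplification is as follows. In the classical scheme, the chance that a candidate codeword suits the state depends on the state. To reach the desired second-order term, \cite{Scarlett} adapts the number of candidates to the type of the state, and must then tell that type to the decoder. We choose the space of candidates so that this chance is \emph{the same for every state sequence}. Nothing then has to be adapted or described.

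\subsection{Notation}

Logarithms are natural, vectors are bold, and $\|\cdot\|$ is the Euclidean norm. The standard normal upper tail is $\mathsf{Q}$. A superscript $n$ on a conditional law denotes its $n$-fold product. Asymptotic notation refers to $n\to\infty$ with $\epsilon\in(0,1)$ fixed. Sets and maps are assumed jointly measurable in their arguments; those that we construct are Borel.

\section{Statement of Main Results}

The following statements contain Theorems 1 and 2 of the preprint version of \cite{Scarlett}, respectively.

\begin{thm}\label{thm:GP}
In the discrete case, let $(\mathcal{U},Q_{U|S},\phi)$ attain the maximum in \eqref{eq:cap}. For every $\epsilon\in(0,1)$,
\begin{equation}
\log M^{*}(n,\epsilon)\ge nC-\sqrt{nV}\,\Qinv(\epsilon)-\tfrac{1}{2}\log n+O(1),\label{eq:lower}
\end{equation}
where
\begin{align}
V & \triangleq\Var[i(U,Y)-i(U,S)]\label{eq:V1}\\
 & =\EE\big[\Var[i(U,Y)\,|\,S,U]\big]+\Var\big[\EE[i(U,Y)-i(U,S)\,|\,S]\big].\label{eq:V2}
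\end{align}
\end{thm}
\begin{IEEEproof}
See Section \ref{sec:GP}.
\end{IEEEproof}

The first term of \eqref{eq:V2} is assumed positive in \cite{Scarlett}. Like \cite{LA}, we do not need this assumption.

\begin{thm}\label{thm:DPC}
In the Gaussian case, fix $P>0$ and $\epsilon\in(0,1)$, and set
\begin{equation}
C=\frac{1}{2}\log(1+P),\qquad V=\frac{P(2+P)}{2(1+P)^{2}}.\label{eq:CV}
\end{equation}
For every sequence of state distributions,
\begin{equation}
\Big|\log M^{*}(n,\epsilon)-nC+\sqrt{nV}\,\Qinv(\epsilon)\Big|\le\tfrac{1}{2}\log n+O(1),\label{eq:DPC}
\end{equation}
where the $O(1)$ term depends only on $P$ and $\epsilon$.
\end{thm}
\begin{IEEEproof}
See Section \ref{sec:DPC}.
\end{IEEEproof}

In \cite{Scarlett}, the state is required to satisfy $\PP[\|\bs{S}\|^{2}>n\Pi]=O\big(\frac{\log n}{\sqrt{n}}\big)$ for some finite $\Pi$. Theorem \ref{thm:DPC} has no such condition.

\subsection{Comparisons to Existing Proofs}

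In the discrete case, the proof in \cite{Scarlett} uses a preliminary code for the state type, a constant-composition codebook for each type, a conditional normal approximation, and a second normal approximation to average over types. The proof in \cite{LA} already avoids these steps, and ends with the same i.i.d.\ sum and the same remainder as ours. It rests on a Poisson process, the mapping theorem, and a lemma bounding the probability that two differently weighted minimizations over the process select different points. For finite alphabets the process can be replaced by independent exponential variables, but the matching lemma is still needed. Our encoder and decoder only test membership in a set, and a union bound takes the place of that lemma. We do not claim a better finite-length bound than that of \cite{LA}.

The saving is larger in the Gaussian case. There, \cite{Scarlett} quantizes the state power and conveys it with a code for an arbitrarily varying channel. It then estimates the measure of a thin slice of a sphere, changes measure from a shell-induced output law to a Gaussian one, and computes the moments of a quadratic form in $(S,U,Z)$. None of these steps appears below. The state cancels in one line, and the only moments computed are those of a quadratic in a single normal variable.

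\section{Proof for the Discrete Memoryless Gel'fand-Pinsker Channel}\label{sec:GP}

Section \ref{sub:prelim} contains two lemmas that serve both the discrete and the Gaussian case. Theorem \ref{thm:GP} is deduced in Section \ref{sub:GPproof}.

\subsection{Preliminary Results}\label{sub:prelim}

\subsubsection{A Random-Coding Bound}

In the following lemma, $\mathcal{A}_{\bs{s}}$ is the set of points that the encoder can use in state $\bs{s}$, and $\mathcal{B}_{\bs{y}}$ is the set in which the decoder looks after receiving $\bs{y}$.

\begin{lem}\label{lem:code}
Let $\mu$ be a finite measure on a space $\mathcal{T}$, and let $a>0$ and $\gamma\in\mathbb{R}$. Suppose that sets $\mathcal{A}_{\bs{s}},\mathcal{B}_{\bs{y}}\subseteq\mathcal{T}$ satisfy
\begin{equation}
\mu(\mathcal{A}_{\bs{s}})=a,\qquad\mu(\mathcal{B}_{\bs{y}})\le ae^{-\gamma}\qquad\text{for all }\bs{s},\bs{y},\label{eq:vol}
\end{equation}
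and that an admissible input $\bs{x}(t,\bs{s})$ is given for each $t\in\mathcal{A}_{\bs{s}}$. Draw $\bs{S}\sim P_{\bs{S}}$, then $T$ uniformly (with respect to $\mu$) on $\mathcal{A}_{\bs{S}}$, and then $\bs{Y}\sim W^{n}(\cdot|\bs{x}(T,\bs{S}),\bs{S})$. For every $M$, there is a code with $M$ messages and
\begin{equation}
p_{e}\le\PP[T\notin\mathcal{B}_{\bs{Y}}]+(M-1)e^{-\gamma}.\label{eq:oneshot}
\end{equation}
\end{lem}
\begin{IEEEproof}
Rescale $\mu$ and $a$ so that $\mu(\mathcal{T})=1$.

\emph{Codebook generation.} Give each message $m$ an infinite list $T_{m,1},T_{m,2},\dots$, with all entries drawn independently from $\mu$.

\emph{Encoding and decoding.} The encoder finds the first index $K$ with $T_{m,K}\in\mathcal{A}_{\bs{S}}$ and sends $\bs{x}(T_{m,K},\bs{S})$. If there is none, it sends a fixed admissible input. The decoder outputs the message whose list enters $\mathcal{B}_{\bs{Y}}$ at the earliest index. It breaks ties by a fixed rule, and outputs $1$ if no list enters.

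\emph{Error analysis.} Fix $m$. For $\mathcal{F}\subseteq\mathcal{A}_{\bs{s}}$,
\[
\PP[K=k,\ T_{m,k}\in\mathcal{F}\,|\,\bs{S}=\bs{s}]=(1-a)^{k-1}\mu(\mathcal{F}).
\]
Thus $K$ is geometric with mean $1/a$, and $T_{m,K}$ is uniform on $\mathcal{A}_{\bs{S}}$ given $\bs{S}$. The event $T_{m,K}\notin\mathcal{B}_{\bs{Y}}$ therefore has probability equal to the first term of \eqref{eq:oneshot}.

Outside this event, an error requires $T_{m',k}\in\mathcal{B}_{\bs{Y}}$ for some $m'\ne m$ and $k\le K$. The other lists are independent of $(K,\bs{Y})$. By the union bound conditioned on $(K,\bs{Y})$, this has probability at most
\[
(M-1)\,\EE[K]\,ae^{-\gamma}=(M-1)e^{-\gamma}.
\]
Hence \eqref{eq:oneshot} holds on average over the lists, and so for some realization of them. That realization is a deterministic code whose inputs are all admissible.
\end{IEEEproof}

\subsubsection{Application of the Berry-Esseen Theorem}

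Let $J_{1},J_{2},\dots$ be i.i.d.\ with mean $C$, variance $V$ and $\EE[|J_{1}|^{3}]<\infty$, and write
\[
F_{n}(\gamma)\triangleq\PP[J_{1}+\dots+J_{n}<\gamma].
\]

\begin{lem}\label{lem:BE}
For all large $n$, there is a number $\gamma_{n}^{-}$ with $F_{n}(\gamma_{n}^{-})\le\epsilon-\frac{1}{\sqrt{n}}$. If $V>0$, there is also a number $\gamma_{n}^{+}$ with $F_{n}(\gamma_{n}^{+})\ge\epsilon+\frac{1}{\sqrt{n}}$. Both can be taken equal to $nC-\sqrt{nV}\,\Qinv(\epsilon)+O(1)$.
\end{lem}
\begin{IEEEproof}
If $V=0$, take $\gamma_{n}^{-}=nC$. If $V>0$, the Berry-Esseen theorem \cite[Sec.~XVI.5]{Feller} gives a constant $\kappa$, depending only on the law of $J_{1}$, such that
\[
\Big|F_{n}(\gamma)-\mathsf{Q}\Big(\frac{nC-\gamma}{\sqrt{nV}}\Big)\Big|\le\frac{\kappa}{\sqrt{n}}\qquad\text{for all }n,\gamma.
\]
Take $\gamma_{n}^{\pm}=nC-\sqrt{nV}\,\Qinv\big(\epsilon\pm\frac{\kappa+1}{\sqrt{n}}\big)$, and note that $\Qinv$ is Lipschitz near $\epsilon$.
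\end{IEEEproof}

In each of the two cases we will find variables $J_{i}$ such that, for all $n$, $M$ and $\gamma$, some code satisfies
\begin{equation}
p_{e}\le F_{n}(\gamma)+(M-1)e^{-\gamma}.\label{eq:target}
\end{equation}
This has the form of Shannon's bound for channels without state \cite{Shannon57}. It implies \eqref{eq:lower}, because the choices $\gamma=\gamma_{n}^{-}$ and $M=\lceil e^{\gamma}/\sqrt{n}\rceil$ give $p_{e}\le\epsilon$ and $\log M\ge\gamma_{n}^{-}-\frac{1}{2}\log n$.

\subsection{Proof of Theorem \ref{thm:GP}}\label{sub:GPproof}

We discard states with $\pi(s)=0$, and let $P_{U|Y}(\cdot|y)$ be any distribution when $P_{Y}(y)=0$. On the support of $P_{SUY}$, define
\[
j(s,u,y)\triangleq i(u,y)-i(u,s)=\log\frac{P_{U|Y}(u|y)}{Q_{U|S}(u|s)}.
\]
The variable $J=j(S,U,Y)$ is bounded, with mean $C$ and variance $V$ as in \eqref{eq:V1}.

\subsubsection{Random-Coding Parameters}

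Let $\mathcal{T}=\mathcal{U}^{n}\times(0,1]$, and let $\mu$ be the product of counting measure and Lebesgue measure. Set
\begin{align*}
\mathcal{A}_{\bs{s}} & =\big\{(\bs{u},\tau)\in\mathcal{T}:\tau\le Q_{U|S}^{n}(\bs{u}|\bs{s})\big\},\\
\mathcal{B}_{\bs{y}} & =\big\{(\bs{u},\tau)\in\mathcal{T}:\tau\le e^{-\gamma}P_{U|Y}^{n}(\bs{u}|\bs{y})\big\},
\end{align*}
and let $\bs{x}((\bs{u},\tau),\bs{s})$ have entries $\phi(u_{i},s_{i})$. Summing over $\bs{u}$ shows that \eqref{eq:vol} holds with $a=1$.

\subsubsection{Analysis of the Error Probability}

If $T=(\bs{U},\tau)$ is uniform on $\mathcal{A}_{\bs{s}}$, then $\bs{U}\sim Q_{U|S}^{n}(\cdot|\bs{s})$. The triples $(S_{i},U_{i},Y_{i})$ in Lemma \ref{lem:code} are therefore i.i.d.\ with law \eqref{eq:joint}. Put $J_{i}=j(S_{i},U_{i},Y_{i})$. On the event $T\notin\mathcal{B}_{\bs{Y}}$,
\[
e^{-\gamma}P_{U|Y}^{n}(\bs{U}|\bs{Y})<\tau\le Q_{U|S}^{n}(\bs{U}|\bs{S}),
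\]
and hence $\sum_{i}J_{i}<\gamma$. Lemma \ref{lem:code} now gives \eqref{eq:target}, which proves \eqref{eq:lower}.

\subsubsection{Equivalent Form of $V$}

To prove \eqref{eq:V2}, we use the fact that a Blahut-Arimoto step (cf.\ \cite{DYW}) cannot improve an optimal $Q_{U|S}$. Let $\xi(s,u)=\EE[J\,|\,S=s,U=u]$. On the support of $Q_{U|S}$, define
\[
Q'_{U|S}(u|s)=\frac{Q_{U|S}(u|s)e^{\xi(s,u)}}{z(s)},\qquad z(s)=\EE\big[e^{\xi(S,U)}\,\big|\,S=s\big].
\]
Let primes refer to \eqref{eq:joint} with $Q'_{U|S}$ in place of $Q_{U|S}$. This change preserves the support, the law of $S$, and the law of $Y$ given $(S,U)$. Hence
\begin{align*}
C & \ge\EE'\bigg[\log\frac{P'_{U|Y}(U|Y)}{Q'_{U|S}(U|S)}\bigg]\ge\EE'\bigg[\log\frac{P_{U|Y}(U|Y)}{Q'_{U|S}(U|S)}\bigg]\\
 & =\EE'\big[j(S,U,Y)-\xi(S,U)+\log z(S)\big]=\EE[\log z(S)]\ge\EE[\xi(S,U)]=C.
\end{align*}
The three inequalities are \eqref{eq:cap}, the non-negativity of relative entropy, and Jensen's inequality given $S$. Equality in the last one forces $\xi(S,U)=\EE[J\,|\,S]$ almost surely. By the law of total variance,
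\[
V=\EE\big[\Var[J\,|\,S,U]\big]+\Var\big[\EE[J\,|\,S]\big].
\]
This is \eqref{eq:V2}, since $i(U,S)$ is constant given $(S,U)$.

\section{Proof for Dirty Paper Coding}\label{sec:DPC}

We now apply Lemma \ref{lem:code} to two balls. Throughout this section, $C$ and $V$ are given by \eqref{eq:CV}.

\subsection{Preliminary Results}

\subsubsection{The Summands}

For i.i.d.\ standard normal variables $Z_{i}$, define
\begin{equation}
G_{i}\triangleq\frac{(\sqrt{P}Z_{i}-1)^{2}}{1+P},\qquad J_{i}\triangleq C+\frac{1-G_{i}}{2}=C+\frac{P(1-Z_{i}^{2})+2\sqrt{P}Z_{i}}{2(1+P)}.\label{eq:J}
\end{equation}
The variables $1-Z_{i}^{2}$ and $Z_{i}$ are centered and uncorrelated, with variances $2$ and $1$. Thus $J_{i}$ has mean $C$ and variance $\frac{2P^{2}+4P}{4(1+P)^{2}}=V$, and all its moments are finite.

\subsubsection{A Monotonicity Property}\label{sub:mono}

For fixed $\rho$, the probability $\PP[\|P\bs{Z}-\bs{x}\|>\rho]$ is a non-decreasing function of $\|\bs{x}\|$ alone. To see this, rotate $\bs{x}$ to $(c,0,\dots,0)$ with $c\ge0$, and condition on $Z_{2},\dots,Z_{n}$. The complementary event then says that $PZ_{1}$ lies in an interval (possibly empty) of fixed length centered at $c$. Its probability is non-increasing in $c$.

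\subsection{Proof of Theorem \ref{thm:DPC}}

\subsubsection{Random-Coding Parameters}

Let $\mathcal{D}$ be the ball of admissible inputs, which has radius $r=\sqrt{nP}$, and let $\alpha=\frac{P}{1+P}$. Let $\mu$ be Lebesgue measure on $\mathcal{T}=[0,3r)^{n}$, and write $[\,\cdot\,]$ for the reduction of each coordinate modulo $3r$. The reduction serves only to make $\mu$ finite. Set
\[
\mathcal{A}_{\bs{s}}=[\alpha\bs{s}+\mathcal{D}],\qquad\mathcal{B}_{\bs{y}}=[\alpha\bs{y}+e^{-\gamma/n}\mathcal{D}].
\]
Reduction is a piecewise translation, so it never increases volume. It is one-to-one on $\alpha\bs{s}+\mathcal{D}$, whose diameter is $2r$, so it preserves volume there. Hence \eqref{eq:vol} holds with $a=\mathrm{vol}(\mathcal{D})$. For $t\in\mathcal{A}_{\bs{s}}$, let $\bs{x}(t,\bs{s})$ be the unique $\bs{x}\in\mathcal{D}$ with $t=[\alpha\bs{s}+\bs{x}]$.

\subsubsection{Analysis of the Error Probability}

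In Lemma \ref{lem:code} we have $T=[\alpha\bs{S}+\bs{X}]$, where $\bs{X}\in\mathcal{D}$ is independent of $\bs{Z}$. The state cancels from the difference
\[
\alpha\bs{S}+\bs{X}-\alpha\bs{Y}=\frac{\bs{X}-P\bs{Z}}{1+P},
\]
and $T\in\mathcal{B}_{\bs{Y}}$ whenever this vector has norm at most $re^{-\gamma/n}$. Therefore
\begin{align}
\PP[T\notin\mathcal{B}_{\bs{Y}}] & \le\PP\Big[\|P\bs{Z}-\bs{X}\|^{2}>nP(1+P)^{2}e^{-2\gamma/n}\Big]\nonumber\\
 & \le\PP\bigg[\frac{1}{n}\sum_{i=1}^{n}G_{i}>e^{2(C-\gamma/n)}\bigg]\label{eq:step1}\\
 & \le\PP\bigg[\frac{1}{n}\sum_{i=1}^{n}G_{i}>1+2\Big(C-\frac{\gamma}{n}\Big)\bigg]=F_{n}(\gamma).\label{eq:step2}
\end{align}
In \eqref{eq:step1}, we used Section \ref{sub:mono} to replace $\bs{X}$ by the boundary point $\bs{x}_{0}=(\sqrt{P},\dots,\sqrt{P})$, for which $\|P\bs{Z}-\bs{x}_{0}\|^{2}=P(1+P)\sum_{i}G_{i}$, and we wrote $1+P=e^{2C}$. In \eqref{eq:step2}, we used $e^{v}\ge1+v$ and \eqref{eq:J}.

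Lemma \ref{lem:code} now gives \eqref{eq:target}, and hence the lower bound on $\log M^{*}(n,\epsilon)$ in \eqref{eq:DPC}.

\subsubsection{The Converse}

The upper bound is the AWGN converse \cite{Hayashi,PPV}. For completeness, we include the standard argument, which combines Shannon's extra coordinate \cite{Shannon59} with a bound of Verd\'u-Han type \cite{VH}.

Given a code with $p_{e}\le\epsilon$, fix a state $\bs{s}$ whose conditional error probability is at most $\epsilon$. The words $\bs{x}^{(m)}(\bs{s})$, with a decoder that first adds $\bs{s}$, form a code for the channel $\bs{Y}=\bs{X}+\bs{Z}$. Append one coordinate, ignored by the decoder, to get words $\bs{x}_{m}$ of length $\ell=n+1$ with $\|\bs{x}_{m}\|^{2}=\ell P$.

Let $f_{m}$ and $g$ be the densities of $N(\bs{x}_{m},\bs{I}_{\ell})$ and $N(\bs{0},(1+P)\bs{I}_{\ell})$. Then
\[
\log\frac{f_{m}(\bs{x}_{m}+\bs{Z})}{g(\bs{x}_{m}+\bs{Z})}=\ell C+\frac{P(\ell-\|\bs{Z}\|^{2})+2\langle\bs{x}_{m},\bs{Z}\rangle}{2(1+P)}.
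\]
Rotating $\bs{x}_{m}$ to $(\sqrt{P},\dots,\sqrt{P})$ shows that this has the law of $J_{1}+\dots+J_{\ell}$. Split each decoding region $\mathcal{R}_{m}$ according to whether $f_{m}\ge e^{\gamma}g$. Since the regions are disjoint,
\[
1-\epsilon\le\frac{1}{M}\sum_{m}\int_{\mathcal{R}_{m}}f_{m}\le1-F_{\ell}(\gamma)+\frac{e^{\gamma}}{M}\sum_{m}\int_{\mathcal{R}_{m}}g\le1-F_{\ell}(\gamma)+\frac{e^{\gamma}}{M}.
\]
Taking $\gamma=\gamma_{\ell}^{+}$ from Lemma \ref{lem:BE} gives
\[
\log M\le\gamma_{\ell}^{+}+\tfrac{1}{2}\log\ell=nC-\sqrt{nV}\,\Qinv(\epsilon)+\tfrac{1}{2}\log n+O(1).
\]
The law of $J_{1}$ depends only on $P$, so the remainders in both directions depend only on $P$ and $\epsilon$. This completes the proof of Theorem \ref{thm:DPC}.

\section{Concluding Remarks}

We have derived both achievability results of \cite{Scarlett} from Lemma \ref{lem:code}. In each case, the encoder's set has the same volume for every state. For finite alphabets this is because probabilities sum to one, and in the Gaussian case it is because translation preserves volume. The latter fact also explains why no assumption on the state is needed in Theorem \ref{thm:DPC}.

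The Gaussian ensemble and its error bound do not involve $P_{\bs{S}}$, but the realization selected from the ensemble may depend on $P_{\bs{S}}$, as in \cite{Scarlett}. We do not claim that one deterministic code works for all states at once. Our argument also does not determine the coefficient of $\log n$ in Theorem \ref{thm:DPC}, nor does it give a second-order converse for the discrete case.

\begin{thebibliography}{99}

\bibitem{Strassen} V. Strassen, ``Asymptotische Absch\"atzungen in Shannons Informationstheorie,'' in \emph{Trans. 3rd Prague Conf. Inf. Theory}, 1962.

\bibitem{Hayashi} M. Hayashi, ``Information spectrum approach to second-order coding rate in channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~11, 2009.

\bibitem{PPV} Y. Polyanskiy, H. V. Poor, and S. Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, 2010.

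\bibitem{Scarlett} J. Scarlett, ``On the dispersions of the Gel'fand-Pinsker channel and dirty paper coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~9, pp.~4569--4586, 2015. Preprint: arXiv:1309.6200, 2013.

\bibitem{GP} S. I. Gel'fand and M. S. Pinsker, ``Coding for channel with random parameters,'' \emph{Probl. Control Inf. Theory}, vol.~9, no.~1, pp.~19--31, 1980.

\bibitem{Costa} M. H. M. Costa, ``Writing on dirty paper,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, no.~3, 1983.

\bibitem{WKT} S. Watanabe, S. Kuzuoka, and V. Y. F. Tan, ``Nonasymptotic and second-order achievability bounds for coding with side-information,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~4, 2015.

\bibitem{YAG} M. H. Yassaee, M. R. Aref, and A. Gohari, ``A technique for deriving one-shot achievability results in network information theory,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2013.

\bibitem{LA} C. T. Li and V. Anantharam, ``A unified framework for one-shot achievability via the Poisson matching lemma,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~5, 2021. arXiv:1812.03616.

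\bibitem{LiuLi1} Y. Liu and C. T. Li, ``One-shot coding over general noisy networks,'' arXiv:2402.06021, 2024.

\bibitem{LiuLi2} Y. Liu and C. T. Li, ``One-shot information hiding and compound wiretap channels,'' arXiv:2609.22439, 2026.

\bibitem{Tan} V. Y. F. Tan, ``Asymptotic estimates in information theory with non-vanishing error probabilities,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~11, 2014. arXiv:1504.02608.

\bibitem{JiangLiu} J. Jiang and T. Liu, ``On dispersion of modulo lattice additive noise channels,'' in \emph{Proc. Int. Symp. Wireless Commun. Syst.}, 2011.

\bibitem{Holenstein} T. Holenstein, ``Parallel repetition: Simplifications and the no-signaling case,'' in \emph{Proc. ACM Symp. Theory Comput.}, 2007.

\bibitem{BR} M. Braverman and A. Rao, ``Information equals amortized communication,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~10, 2014. arXiv:1106.3595.

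\bibitem{ESZ} U. Erez, S. Shamai, and R. Zamir, ``Capacity and lattice strategies for canceling known interference,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~11, 2005.

\bibitem{TV} D. Tse and P. Viswanath, \emph{Fundamentals of Wireless Communication}. Cambridge Univ. Press, 2005.

\bibitem{IZF} A. Ingber, R. Zamir, and M. Feder, ``Finite-dimensional infinite constellations,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~3, 2013.

\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, vol.~2, 2nd ed. Wiley, 1971.

\bibitem{Shannon57} C. E. Shannon, ``Certain results in coding theory for noisy channels,'' \emph{Inf. Control}, vol.~1, no.~1, 1957.

\bibitem{DYW} F. Dupuis, W. Yu, and F. M. J. Willems, ``Blahut-Arimoto algorithms for computing channel capacity and rate-distortion with side information,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2004.

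\bibitem{Shannon59} C. E. Shannon, ``Probability of error for optimal codes in a Gaussian channel,'' \emph{Bell Syst. Tech. J.}, vol.~38, no.~3, 1959.

\bibitem{VH} S. Verd\'u and T. S. Han, ``A general formula for channel capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, no.~4, 1994.

\end{thebibliography}

\end{document}
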